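# Non-relativistic Particles of Any Spin in a Newton-Cartan Background with Torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We couple a non-relativistic particle of arbitrary spin to an arbitrary Newton-Cartan background. No condition is imposed on the torsion or on the mass gauge field, and no further background field is introduced. The pseudoclassical model has $N$ kappa-symmetries for every $N$. We derive its exact equations of motion and, when the twist is zero or small, quantize its constraints without anomalies. We also give a first-order field action for any representation of the rotation group. If the mass is the only dimensionful parameter, its coupling to torsion is the only one allowed at first order in derivatives. This coupling contains a spin-orbit term and a spin-dependent mass tensor, and the latter cannot come from a connection.

## 1 Introduction

Newton-Cartan (NC) geometry supplies the external sources of Galilean invariant matter, both in condensed matter physics [1, 2] and in non-relativistic holography [3]. Its fields are a clock form $\tau$, a spatial vielbein $e^a$ and a mass gauge field $m$. The curl of $m$ contains the Newtonian force, and $\tau$ is the source of the energy current [4, 5]. It is therefore important to couple matter with spin to backgrounds in which both $dm$ and the torsion $d\tau$ are arbitrary.

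Barducci, Casalbuoni and Gomis [6] obtained a pseudoclassical action for spin $1/2$ with $d\tau=0$, and concluded that its kappa-symmetry also requires $dm=0$. Classical spinning bodies on torsionless backgrounds had been studied in [7]. Wave equations on such backgrounds were given for spin $1/2$ in [8] and for spins up to $3/2$ in [9]. Spin $1/2$ was extended to arbitrary torsion in [10]. For general spin there is a difficulty: with torsion, the Galilean connections built from $(\tau,e^a,m)$ violate either boost or $U(1)$ invariance [2, 11]. The construction of [12] avoids it by taking the connection as an independent background field.

Another route, suggested in [6], is null reduction [13, 14]. Spin $N/2$ is described by a relativistic particle with $N$ world-line supersymmetries [15]. For $N>2$, however, its constraints close only on special backgrounds [15, 16].

In this paper we solve the problem for any spin and any number $d\geq2$ of space dimensions, using only $(\tau,e^a,m)$. We construct an action with $N$ kappa-symmetries on every NC background. It contains the model of [6] and shows that the condition $dm=0$ is not needed there. We then give an explicit action for a wave function of any spin, and classify all its modifications at first order in derivatives of the background.

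The cases $N\le2$ can be obtained by ordinary null reduction. For general $N$ we define the constraints as spectral components of the minimal ones. This is a form of gauge unfixing [17]. The use of polynomials in an invariant operator to keep covariance manifest follows the curved Casimir construction of [18]. The auxiliary fields in our field action play the same role as those of Lévy-Leblond [19] and of Hagen and Hurley [20].

Section 2 describes the background. In Section 3 we study minimal coupling and see where it fails, and in Section 4 we construct the kappa-symmetric action for any $N$. Section 5 contains the equations of motion and Section 6 the quantization. The field action is given in Section 7 and its uniqueness is proved in Section 8. We conclude in Section 9.

## 2 The background and its lift

Let $a,b,c=1,\dots,d$, and let $(\tau^\mu,e^\mu_a)$ be the inverse of $(\tau_\mu,e^a_\mu)$. The gauge transformations of the background are diffeomorphisms, local rotations, $U(1)$ transformations of $m$, and the local boosts

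$$
e^a\to e^a-\lambda^a\tau,\qquad m\to m+\lambda_ae^a-\tfrac12\lambda^2\tau . \tag{2.1}
$$

We put $F=d\tau$, $T_a=de^a$ and $f=dm$. The spatial components $F_{ab}$ are called the twist. They vanish exactly when $\tau\wedge d\tau=0$.

It is convenient to add a coordinate $u$ and use the invariant Lorentzian metric [13, 14]

$$
G=e^ae^a+2\tau\,(du+m). \tag{2.2}
$$

The vector $k=\partial_u$ is null and Killing. We use the frame

$$
E_0=\tau^\mu(\partial_\mu-m_\mu\partial_u),\qquad E_a=e_a^\mu(\partial_\mu-m_\mu\partial_u),\qquad E_u=k .
$$

Its indices $A=(0,a,u)$ are lowered with $\eta_{0u}=1$ and $\eta_{ab}=\delta_{ab}$. A boost acts as

$$
E_0\to E_0+\lambda^aE_a-\tfrac12\lambda^2k,\qquad E_a\to E_a-\lambda_ak . \tag{2.3}
$$

Let $C_{AB|C}$ denote the frame components of $f$, $T_c$, $F$ for $C=0,c,u$ respectively. They vanish if $A$ or $B$ equals $u$. The Levi-Civita connection is

$$
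\omega_{ABC}\equiv G(E_B,\nabla_AE_C)=\tfrac12\left(C_{AB|C}-C_{AC|B}-C_{BC|A}\right). \tag{2.4}
$$

In terms of the NC fields,

$$
\begin{aligned}
&\omega_{ABu}=\nabla_Ak_B=\tfrac12F_{AB}, &&\omega_{uAB}=-\tfrac12F_{AB},\\
&\omega_{0ab}=\tfrac12(T_{0a|b}-T_{0b|a}-f_{ab}), &&\omega_{cab}=\tfrac12(T_{ca|b}-T_{cb|a}-T_{ab|c}),\\
&\omega_{0a0}=f_{0a}, &&\omega_{ca0}=\tfrac12(f_{ca}+T_{0c|a}+T_{0a|c}).
\end{aligned} \tag{2.5}
$$

We write $\omega_{BC}$ for the corresponding one-forms, and $F_{\cdot b}$ for the boost invariant one-form $F(\cdot,E_b)$. Inserting (2.3) in the definition of $\omega_{ab}$ gives, for a finite local boost,

$$
\omega_{ab}\to\omega_{ab}+\tfrac12\left(\lambda_aF_{\cdot b}-\lambda_bF_{\cdot a}\right). \tag{2.6}
$$

Thus the rotation connection is not boost invariant when there is torsion.

## 3 The minimally coupled particle

We introduce $N$ Grassmann vectors

$$
\psi_I^A=(\psi_I^0,\psi_I^a,\psi_I^u)=(\theta_I,\xi_I^a,\rho_I),\qquad I=1,\dots,N,
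$$

with brackets

$$
\{x^\mu,p_\nu\}=\delta^\mu_\nu,\qquad \{\psi_I^A,\psi_J^B\}=-i\delta_{IJ}\eta^{AB}. \tag{3.1}
$$

Repeated indices are summed. Since nothing depends on $u$, we may set $p_u=M>0$ inside all brackets. The other frame components of the momentum are

$$
p_0=\tau^\mu(p_\mu-Mm_\mu),\qquad p_a=e_a^\mu(p_\mu-Mm_\mu).
$$

Let us define

$$
S^{AB}=-i\psi_I^A\psi_I^B,\qquad \Pi_A=p_A+\tfrac12\omega_{ABC}S^{BC},\qquad Q_I=\psi_I^A\Pi_A,\qquad H=\tfrac12\Pi^A\Pi_A . \tag{3.2}
$$

The gauge transformations of the background are coordinate and frame transformations of (2.2). They act canonically, and $Q_I$, $H$ and $\theta_I=k\cdot\psi_I$ are scalars.

We evaluate the brackets of scalars on the lift, in a frame whose connection vanishes at the given point. There $\{\Pi_A,\psi_I^B\}=0$ and $\{\Pi_A,\Pi_B\}=-\frac12R_{ABCD}S^{CD}$, with $R=d\omega+\omega\wedge\omega$. We recover the standard result

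$$
\{Q_I,Q_J\}=-2i\delta_{IJ}H-\tfrac12\psi_I^A\psi_J^BR_{ABCD}S^{CD}. \tag{3.3}
$$

For $N=1$ the last term vanishes by the Bianchi identity, and the Jacobi identity then gives $\{Q,H\}=0$. The constraints $Q=H=0$ are first class on every background.

To compare with [6], take $N=1$ and $F=0$. Then $\Pi_u=M$, and the constraints are solved by $\rho=-(\theta\Pi_0+\xi^a\Pi_a)/M$ and $\Pi_0=-\Pi_a\Pi_a/2M$. Substituting in $p_\mu\dot x^\mu+\frac i2\xi^a\dot\xi^a+i\rho\dot\theta$ and eliminating $\Pi_a$, we get

$$
L=\frac M2\frac{(e^a_\mu\dot x^\mu-i\xi^a\dot\theta/M)^2}{\tau_\mu\dot x^\mu-i\theta\dot\theta/M}+\frac i2\xi^a\dot\xi^a+\Big(Mm_\mu+\frac i2\omega_{\mu ab}\xi^a\xi^b+i\omega_{\mu0a}\theta\xi^a\Big)\dot x^\mu . \tag{3.4}
$$

With $\xi=\sqrt{2M}\,\tilde\xi$, $\theta=\sqrt{M/2}\,\tilde\xi^5$ and $m=\tilde m/2$, this is the Lagrangian of [6], provided the connections are read from (2.5).

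The curl of $m$ does contribute to $\{Q,Q\}$, through the term $Mf_{AB}\psi^A\psi^B$. However, the bracket of $M\rho$ with the $\theta$ that multiplies the boost connection gives a further term $2M\omega_{A0a}\psi^A\xi^a$. The two cancel by the structure equation $dm+\omega_{0a}\wedge e^a=0$, so no condition on $m$ arises.

For $N\geq3$ minimal coupling fails already in Newtonian gravity,

$$
\tau=dt,\qquad e^a=dx^a,\qquad m=-\Phi(t,x)\,dt . \tag{3.5}
$$

Here $R_{a0b0}=\partial_a\partial_b\Phi$, and (3.3) gives

$$
\{Q_1,Q_2\}=i\,\partial_a\partial_b\Phi\;(\theta_1\xi_2^a+\theta_2\xi_1^a)\,\theta_K\xi_K^b . \tag{3.6}
$$

The constraints only determine $\rho_I$ and $p_t$, which do not appear in (3.6). The terms with $K\geq3$ therefore survive on the constraint surface whenever there is a tidal field.

## 4 Kappa-symmetry for any N

Let us consider the even scalar

$$
\mathcal G=\frac iM\,\theta_IQ_I,\qquad \Delta=\{\mathcal G,\,\cdot\,\}. \tag{4.1}
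$$

The operator $\Delta$ acts on the algebra $\mathcal A$ of functions that are smooth in $x$ and polynomial in $p$ and $\psi$. We first show that it defines a grading of $\mathcal A$ on any background.

Assign degrees $1,2,3$ to $\rho,\xi,\theta$, and degree $0$ to $x$ and $p$. No monomial has degree greater than $n=N(2d+4)$. The bosonic part of the bracket preserves the degree and the fermionic part lowers it by $4$. From (3.2),

$$
Q_I=M\rho_I+(\text{degree}\geq2),\qquad \mathcal G=i\theta_I\rho_I+(\text{degree}\geq5). \tag{4.2}
$$

Therefore $\Delta=\Delta_0+\Delta'$, where $\Delta'$ strictly raises the degree and $\Delta_0=\{i\theta_I\rho_I,\cdot\}$ counts the number of $\theta$'s minus the number of $\rho$'s. The operator $\Delta_0$ is diagonal on monomials, with eigenvalues $-N,\dots,N$. It follows that $\prod_q(\Delta-q)$ strictly raises the degree, and so

$$
\prod_{q=-N}^{N}(\Delta-q)^{n+1}=0 . \tag{4.3}
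$$

Choose real polynomials $P_q(z)$ such that $P_q(z)=\delta_{qr}+O\big((z-r)^{n+1}\big)$ at each $r=-N,\dots,N$. They depend only on $N$ and $d$. By (4.3), the $P_q(\Delta)$ are complementary projectors onto the generalized eigenspaces $\mathcal A_q$ of $\Delta$. We call $q$ the weight, and put $\mathcal A_q=0$ for $|q|>N$.

Since $\Delta$ is a derivation,

$$
(\Delta-q-r)^j(gh)=\sum_{l=0}^j\binom jl\,(\Delta-q)^lg\;(\Delta-r)^{j-l}h .
$$

The Jacobi identity gives the same formula for $\{g,h\}$. Taking $j$ large, we find

$$
\mathcal A_q\mathcal A_r\subset\mathcal A_{q+r},\qquad\{\mathcal A_q,\mathcal A_r\}\subset\mathcal A_{q+r}. \tag{4.4}
$$

We now define the constraints:

$$
\chi_I=P_{-1}(\Delta)\,Q_I,\qquad \phi=P_0(\Delta)\,H . \tag{4.5}
$$

They are finite sums of repeated brackets of scalars. Hence they are local, polynomial in the momenta, and invariant under all gauge transformations of the background.

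To prove that they are first class, we show that every element of negative weight is a combination of the $\chi_I$. Let

$$
\bar\theta_I=P_1(\Delta)\theta_I,\qquad \bar\xi_I^a=P_0(\Delta)\xi_I^a,\qquad \bar g=P_0(\Delta)g\quad\text{for }g=g(x,p).
$$

The operator $P_q(\Delta)-P_q(\Delta_0)$ raises the degree. Thus $\bar g,\bar\xi,\bar\theta,\chi$ differ from $g,\xi,\theta,M\rho$ by terms of higher degree. By descending induction on the degree, the products $\bar g\,\bar\xi\cdots\bar\xi\,\bar\theta\cdots\bar\theta\,\chi\cdots\chi$ span $\mathcal A$.

By (4.4), the weight of such a product is the number of $\bar\theta$'s minus the number of $\chi$'s. An element of negative weight is therefore a sum of products that each contain a $\chi$. Since $\{\chi_I,\chi_J\}\in\mathcal A_{-2}$ and $\{\phi,\chi_I\}\in\mathcal A_{-1}$, we conclude that

$$
\{\chi_I,\chi_J\}=c_{IJK}\,\chi_K,\qquad\{\phi,\chi_I\}=c_{IK}\,\chi_K , \tag{4.6}
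$$

with structure functions in $\mathcal A$. The constraints are also independent. Their lowest terms are $M\rho_I$ and $Mp_0+\frac12p_ap_a$, so they can be solved for $\rho_I$ and $p_0$ by a finite iteration.

The action is

$$
S=\int ds\left[p_\mu\dot x^\mu+\frac i2\xi_I^a\dot\xi_I^a+i\rho_I\dot\theta_I-\alpha\phi-i\zeta_I\chi_I\right]. \tag{4.7}
$$

Let $\Gamma=i\kappa_I(s)\chi_I$ and vary the phase space variables by $\{\,\cdot\,,\Gamma\}$. Up to a total derivative, the Lagrangian changes by

$$
i\dot\kappa_I\chi_I+\{\Gamma,\alpha\phi+i\zeta_I\chi_I\}.
$$

By (4.6) this is a combination of the $\chi_I$, and it is cancelled by a variation of the multipliers $\zeta_I$.

*Therefore, for every $N$ and every NC background, the action (4.7) is invariant under reparametrizations, under $N$ kappa-symmetries, and under the gauge transformations of the background.*

For $N=1$ we recover the minimal model. Indeed, the ideal generated by $Q$ and $H$ is closed under brackets and contains $\mathcal G$. It is then preserved by $\Delta$, and so contains $\chi$ and $\phi$. Both pairs of constraints can be solved for $(\rho,p_0)$, so they define the same surface.

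As an example with arbitrary $N$, take the background (3.5) and put $y^a=i\theta_I\xi_I^a/M$. One finds

$$
H=Mp_t+\tfrac12\vec p^{\,2}+M^2(\Phi+y^a\partial_a\Phi),\qquad \mathcal G=i\theta_I\big(\rho_I+\vec\xi_I\cdot\vec p/M\big).
$$

Then $\Delta y^a=y^a$ and $\Delta(x^a+y^a)=0$, and the projections (4.5) are

$$
\chi_I=M\rho_I+\vec\xi_I\cdot\vec p-\theta_I\frac{\vec p^{\,2}}{2M},\qquad \phi=Mp_t+\tfrac12\vec p^{\,2}+M^2\,\Phi(t,x+y). \tag{4.8}
$$

One checks directly that $\{\chi_I,\chi_J\}=\{\chi_I,x^a+y^a\}=0$, so these constraints are abelian. Minimal coupling keeps only the first two terms in the Taylor expansion of $\Phi(t,x+y)$, which explains the failure (3.6).

## 5 Equations of motion

The matrix $\{\chi_I,\theta_J\}$ equals $-iM\delta_{IJ}$ up to nilpotent terms, so $\theta_I=0$ is an admissible gauge. It is also boost invariant.

By (4.1), $\Delta g$ vanishes on the surface $\theta_I=Q_I=0$ for every $g$. On this surface $P_q(\Delta)g=P_q(0)g$, so that $\chi_I=0$ and $\phi=H$. Since both sets of constraints determine $\rho_I$ and $p_0$, the gauge-fixed system is

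$$
\theta_I=Q_I=H=0. \tag{5.1}
$$

Let us define

$$
\mathcal P_A=p_A+\tfrac12\omega_{Aab}S^{ab},\qquad \mu=\mathcal P_u=M-\tfrac14F_{ab}S^{ab},\qquad v_a=\Pi_a/\mu . \tag{5.2}
$$

On (5.1) we have $\Pi_u=\mu$ and $\rho_I=-v_a\xi_I^a$. Therefore $S^{A0}=0$ and $S^{au}=-S^{ab}v_b$, and (2.5) gives

$$
\Pi_A=\mathcal P_A+\tfrac12F_{Ab}S^{ab}v_a . \tag{5.3}
$$

The spatial components of (5.3) and the condition $H=0$ give the exact mass shell:

$$
\big(\mu\,\delta_{ac}+\tfrac12F_{ab}S^{bc}\big)v_c=\mathcal P_a,\qquad \mathcal P_0+\tfrac12F_{0b}S^{ab}v_a+\tfrac12\mu v^2=0 . \tag{5.4}
$$

The Dirac Hamiltonian is $\alpha H+i\zeta_IQ_I+i\nu_I\theta_I$. Writing $D=\dot x^A\nabla_A$, it gives

$$
\begin{aligned}
\dot x^A&=\alpha\Pi^A+i\zeta_I\psi_I^A,\qquad D\psi_I^A=-\zeta_I\Pi^A-\nu_Ik^A,\\
D\Pi_A&=-\tfrac12R_{ABCD}\dot x^BS^{CD}-\tfrac i2\nu_IF_{AB}\psi_I^B .
\end{aligned} \tag{5.5}
$$

The conservation of $\theta_I=0$ and $Q_I=0$ fixes the odd multipliers:

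$$
\zeta_I=\frac1{2\mu}F_{AB}\dot x^A\psi_I^B,\qquad \nu_I=\frac1\mu\psi_I^AD\Pi_A .
$$

We substitute these values in (5.5). We also contract the equation for $\psi_I=\xi_I^b(E_b-v_bk)$ with $E_a-v_ak$, which is orthogonal to $\Pi$ and $k$. In terms of

$$
X^A{}_C=\frac1{2\mu}S^{AB}F_{BC},
$$

the result is

$$
\begin{aligned}
&\dot x^A+X^A{}_B\,\dot x^B=\alpha\Pi^A,\\
&D\Pi_A+X^B{}_A\,D\Pi_B=-\tfrac12R_{ABCD}\,\dot x^BS^{CD},\\
&\dot\xi_I^a+\dot x^C\big(\omega_{Cab}+\tfrac12v_aF_{Cb}-\tfrac12v_bF_{Ca}\big)\xi_I^b=0 .
\end{aligned} \tag{5.6}
$$

These are the analogues of the Papapetrou equations [21] for an arbitrary NC background, and they are exact in the spin. The matrix $X$ is nilpotent, so the first equation determines all the velocities, including the auxiliary component $\dot x^u$. The coordinate $u$ itself never appears. With torsion the momentum is in general not parallel to the velocity, while $S^{ab}S^{ab}$ is still conserved.

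For $F=0$ we have $X=0$ and $R_{ABCu}=0$. In the gauge $\tau_\mu\dot x^\mu=1$ we obtain

$$
M\big(\ddot x^\mu+\Gamma^\mu_{\nu\rho}\dot x^\nu\dot x^\rho\big)=-\tfrac12e_c^\mu e_c^\nu R_{\nu\rho ab}\,\dot x^\rho S^{ab}. \tag{5.7}
$$

This has the form found in [6]. The NC connection $\Gamma^\mu_{\nu\rho}$, which is the projection of $\nabla$, now includes the Newton and Coriolis forces contained in $dm$.

## 6 Quantization

We represent $\rho_I$ by $\partial/\partial\theta_I$, and the $\xi_I^a$ by Hermitian matrices on a Clifford module $V$. A wave function $\Psi$ is a polynomial in the $\theta_I$ with values in $V$, and depends on $u$ through $e^{iMu}$. The operators are

$$
p_A=-iE_A,\qquad S^{AB}=-\tfrac i2[\psi_I^A,\psi_I^B],\qquad \hat Q_I=-i\psi_I^A\nabla_A,\qquad \hat H=-\tfrac12\nabla^A\nabla_A .
$$

For $d=3$, $S^{12}$ is a sum of $N$ commuting terms with eigenvalues $\pm\frac12$, and the highest spin in $V$ is $N/2$.

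We call level the eigenvalue $j=0,\dots,N$ of $\mathcal N=\theta_I\rho_I$, and write $\Psi_j$ for the component of level $j$. The boost generators $S^{a0}$ raise the level, so $\varphi=\Psi_0$ is inert under boosts.

By (2.5), the only part of $\hat Q_I$ that lowers the level is

$$
q_I=\rho_I\,\mu+\tfrac12F_{ab}\,\xi_I^aS^{bu}.
$$

It lowers the level by one and contains no derivatives. Thus

$$
\hat{\mathcal G}\equiv\frac1M\theta_I\hat Q_I=\mathcal G_0+\mathcal G_+,\qquad \mathcal G_0=\frac1M\theta_Iq_I, \tag{6.1}
$$

where $\mathcal G_+$ raises the level and the matrix $\mathcal G_0$ preserves it. The difference $\mathcal G_0-\mathcal N$ is linear in $F_{ab}/M$. In this section we assume that its norm is less than $1/2$ at every point. This restricts only the twist, and holds automatically if $\tau\wedge d\tau=0$.

Put $r_z=(z-\mathcal G_0)^{-1}$. The resolvent

$$
(z-\hat{\mathcal G})^{-1}=\sum_{l=0}^N(r_z\mathcal G_+)^l\,r_z
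$$

is a differential operator. The resolvent identity shows, as usual, that

$$
\mathbb P_j=\frac1{2\pi i}\oint_{|z-j|=1/2}(z-\hat{\mathcal G})^{-1}dz,\qquad j=0,\dots,N, \tag{6.2}
$$

are complementary projectors. They are covariant differential operators.

Each $\mathbb P_j$ is the projector on level $j$ plus terms that raise the level. Hence an element of its image has no components below level $j$, and is determined by its component of level $j$, which is arbitrary.

The operator version of (4.5) is

$$
\hat\chi_I=\sum_{j\geq1}\mathbb P_{j-1}\hat Q_I\mathbb P_j,\qquad\hat\phi=\sum_j\mathbb P_j\hat H\mathbb P_j . \tag{6.3}
$$

Suppose that $\hat\chi_I\Psi=0$. Then each term $\mathbb P_{j-1}\hat Q_I\mathbb P_j\Psi$ vanishes, and its component of level $j-1$ gives $q_I(\mathbb P_j\Psi)_j=0$. Multiplying by $\theta_I$, we get $\mathcal G_0(\mathbb P_j\Psi)_j=0$. Since $\mathcal G_0$ is invertible on levels $j\geq1$, it follows that $\mathbb P_j\Psi=0$ for all $j\geq1$.

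The converse is immediate, so the odd constraints are equivalent to $\Psi=\mathbb P_0\varphi$ with $\varphi$ arbitrary. The operator $\hat\phi$ preserves this space, and $\hat\phi\Psi$ vanishes exactly when its component of level zero does.

*The quantum constraints are therefore equivalent to the single covariant equation*

$$
\mathcal E_N\varphi\equiv\frac1M\big(\hat H\,\mathbb P_0\varphi\big)_0=0, \tag{6.4}
$$

*with no further condition on $\varphi$ or on the curvature.* In flat space $\mathcal E_N$ is the free Schrödinger operator

$$
\varepsilon=p_0+\frac{p_ap_a}{2M}. \tag{6.5}
$$

## 7 A field action for any spin

Equation (5.3) suggests a more explicit wave equation, which follows from an action and needs no assumption on the background. Let $V$ be any finite-dimensional unitary representation of $\mathrm{Spin}(d)$, with Hermitian generators $S^{ab}$. We define the operators $\mathcal P_A$ and the matrix $\mu$ by (5.2), with $p_A=-iE_A$ and $p_u=M$.

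Besides the $V$-valued field $\varphi$, we introduce $V$-valued auxiliary fields $w_a$, which play the role of $v_a\varphi$. They have the same $U(1)$ charge as $\varphi$, and a local boost acts as

$$
\varphi\to\varphi,\qquad w_a\to w_a-\lambda_a\varphi . \tag{7.1}
$$

Let us define

$$
\Xi_A=\mathcal P_A\varphi+\tfrac12F_{Ab}S^{ab}w_a,\qquad \Xi_u=\mu\varphi . \tag{7.2}
$$

By (2.6), a boost changes the one-form $\mathcal P\varphi$ by $\frac12\lambda_aF_{\cdot b}S^{ab}\varphi$. The variation of $w_a$ cancels this term. Hence the one-form $\Xi$ is invariant, and its components transform like the frame:

$$
\Xi_0\to\Xi_0+\lambda_a\Xi_a-\tfrac12\lambda^2\mu\varphi,\qquad\Xi_a\to\Xi_a-\lambda_a\mu\varphi . \tag{7.3}
$$

Consider the action

$$
S_V=\int d^{d+1}x\,\det(\tau,e)\left[\tfrac12w_a^\dagger\mu w_a-\mathrm{Re}\big(\varphi^\dagger\Xi_0+w_a^\dagger\Xi_a\big)\right]. \tag{7.4}
$$

Under (7.1) and (7.3), both $\frac12w_a^\dagger\mu w_a$ and $\mathrm{Re}(\varphi^\dagger\Xi_0+w_a^\dagger\Xi_a)$ change by

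$$
\tfrac12\lambda^2\varphi^\dagger\mu\varphi-\lambda_a\,\mathrm{Re}\big(w_a^\dagger\mu\varphi\big),
$$

so their difference is invariant. The other symmetries are manifest.

*The action (7.4) is therefore exactly invariant under all gauge transformations of the background, for any spin and any torsion.*

The current obtained by varying $m$ is proportional to $\varphi^\dagger\varphi\,\tau^\mu+\mathrm{Re}(w_a^\dagger\varphi)\,e_a^\mu$, whose density $\varphi^\dagger\varphi$ is positive.

Expanding (7.2), the expression in square brackets in (7.4) becomes

$$
-\mathrm{Re}\big(\varphi^\dagger\mathcal P_0\varphi\big)-\mathrm{Re}\big(w_a^\dagger\mathcal D_a\varphi\big)+\tfrac12w_a^\dagger\,\mathbb M_{ac}\,w_c,
$$

where

$$
\mathcal D_a=\mathcal P_a+\tfrac12F_{0b}S^{ab},\qquad \mathbb M_{ac}=\mu\,\delta_{ac}+\tfrac12\big(F_{ab}S^{bc}+F_{cb}S^{ba}\big). \tag{7.5}
$$

The Hermitian matrix $\mathbb M$ equals $M$ when there is no twist. Wherever it is invertible, the $w_a$ can be eliminated algebraically, and we obtain

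$$
\mathcal E_*\varphi\equiv\tfrac12\big(\mathcal P_0+\mathcal P_0^\dagger\big)\varphi+\tfrac12\mathcal D_a^\dagger(\mathbb M^{-1})_{ac}\mathcal D_c\varphi=0 . \tag{7.6}
$$

The adjoints refer to the measure in (7.4). Expanding the particle mass shell (5.4) to first order in $F$ gives the corresponding classical relation, $\mathcal P_0+\frac12\mathcal D_a(\mathbb M^{-1})_{ac}\mathcal D_c=0$.

Let us describe the two torsion couplings for $d=3$, with $S^{ab}=\epsilon^{abc}S_c$. In the Luttinger background $\tau=e^Udt$, $e^a=dx^a$, $m=0$, we have $F_{0b}=-\partial_bU$. To first order in $U$, the Hamiltonian contains the spin-orbit term

$$
\frac1{2M}\,\vec S\cdot(\vec\nabla U\times\vec p\,). \tag{7.7}
$$

A twist $F_{ab}=\epsilon_{abc}B_c$ gives instead the anisotropic mass tensor

$$
\mathbb M_{ac}=\big(M-\tfrac32\vec B\cdot\vec S\big)\delta_{ac}+\tfrac12(B_aS_c+B_cS_a). \tag{7.8}
$$

## 8 Uniqueness of the coupling to torsion

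We now show that these couplings do not depend on our construction. Let $\mathcal E$ be a wave operator on $V$-valued fields that are inert under boosts. We make three assumptions.

1. $\mathcal E$ is a formal sum of terms, each the product of a constant matrix, a monomial in the $C_{AB|C}$ and their frame derivatives, and a symmetrized monomial in $p_0,p_a$. This expresses locality and covariance under diffeomorphisms and $U(1)$. The order of a term is the number of derivatives acting on $(\tau,e^a,m)$, and there are finitely many terms of each order.
2. The part of order zero is the operator $\varepsilon$ of (6.5).
3. $\mathcal E$ is covariant under local rotations and boosts.

The operators $\mathcal E_*$ and $\mathcal E_N$, expanded in $F_{ab}/M$, satisfy these assumptions.

The difference $\mathcal E-\mathcal E_*$ is covariant and has no part of order zero. Let $W(C,p)$ be its part of order one, which is linear in $C$. In a local transformation we count derivatives of the parameters as being of order one. Reordering the momenta in $W$ then produces only terms of order two. Hence $W$ is covariant by itself, with the momenta treated as commuting variables.

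Consider first a local rotation and boost that is the identity at a given point. At that point it leaves $F_{AB}$ and $p_A$ unchanged. It shifts the components $\omega_{ABC}$ with $A,B,C\neq u$ by the first derivatives of the parameters, which are arbitrary. These components are equivalent to $(T_a,f)$, because $C_{AB|C}=\omega_{ABC}-\omega_{BAC}$. Therefore $W$ cannot depend on $T_a$ or $f$.

Consider next a constant boost. It leaves $F_{ab}$ unchanged, while

$$
p_a\to p_a-M\lambda_a,\qquad p_0\to p_0+\lambda_ap_a-\tfrac12M\lambda^2,\qquad F_{0a}\to F_{0a}+\lambda_bF_{ba}.
$$

The invariance of $W$ is a polynomial identity in $\lambda$, so we may put $\lambda_a=p_a/M$. This gives

$$
W(F_{ab},F_{0a},p_0,p_a)=W(F_{ab},\mathcal F_a,\varepsilon,0),\qquad\mathcal F_a=F_{0a}+\frac{p_bF_{ba}}M . \tag{8.1}
$$

The terms divisible by $\varepsilon$ can be written as $Z\mathcal E_*$, with $Z$ of order one, up to terms of order two. We have obtained

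$$
\mathcal E=(1+Z)\,\mathcal E_*+F_{ab}Y^{ab}+\mathcal F_aY^a+(\text{order}\geq2), \tag{8.2}
$$

where $Y^{ab}$ and $Y^a$ are constant tensor operators on $V$. The factor $1+Z$ is invertible in the derivative expansion and does not change the solutions.

With $\hbar=1$, both $M$ and $F_{ab}$ have dimension $\text{time}/\text{length}^2$, and $\mathcal F_a$ has dimension $1/\text{length}$. Thus $Y^a$ is a velocity and $Y^{ab}$ a squared velocity. Neither can be built from $M$.

*Therefore, if $M$ is the only dimensionful parameter, every covariant Schrödinger equation is equivalent to (7.6) at first order in derivatives of the background.* In particular this applies to the quantized particle (6.4).

The mass tensor is fixed even if other parameters are allowed, because the $Y$ terms are at most linear in $p_a$. On the free mass shell $\varepsilon=0$, the part of (8.2) that is of order one and quadratic in $p_a$ is always

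$$
-\frac1{2M^2}\,(\mathbb M_{ac}-M\delta_{ac})\,p_ap_c . \tag{8.3}
$$

From (7.5), the trace of this quadratic form is $(1+d/4)F_{ab}S^{ab}/2M^2$. It vanishes identically only for spin zero. On the other hand, a substitution $p_0\to p_0+A_0$, $p_a\to p_a+A_a$ in $\varepsilon$ produces only corrections at most linear in $p_a$. *For non-zero spin, no minimal coupling through a connection built from $(\tau,e^a,m)$ is covariant on all NC backgrounds.*

As a check, take $d=3$ and the Dirac equation $\hat Q\Psi=0$ for $N=1$, with $\xi^a=\sigma^a/\sqrt2$. Keeping only the twist among the $C_{AB|C}$, we have

$$
\hat Q=\theta p_0+\xi^ap_a+\rho\big(M+\tfrac14\vec\sigma\cdot\vec B\big).
$$

Eliminating $\Psi_1$ leaves the operator

$$
p_0+\tfrac12\,\vec\sigma\cdot\vec p\,\big(M+\tfrac14\vec\sigma\cdot\vec B\big)^{-1}\vec\sigma\cdot\vec p .
$$

Since $[p_a,p_b]=iF_{ab}p_0$, we have $(\vec\sigma\cdot\vec p\,)^2=\vec p^{\,2}-\vec\sigma\cdot\vec B\,p_0$. To first order, with $\vec S=\vec\sigma/2$, the operator is

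$$
\Big(1-\frac{\vec B\cdot\vec S}{M}\Big)\varepsilon-\frac1{2M^2}\Big[(\vec B\cdot\vec p\,)(\vec S\cdot\vec p\,)-\tfrac32\,\vec p^{\,2}\,\vec B\cdot\vec S\Big],
$$

in agreement with (7.8) and (8.2).

## 9 Conclusions and Outlook

We have extended the spinning particle of [6] to every spin and to every NC background. The constraints (4.5) are first class for all $N$, although the minimal ones fail for $N\geq3$ in any Newtonian tidal field. The motion is governed by (5.6). The field action (7.4) describes any spin without an independent connection or a Stückelberg field.

Galilean covariance fixes the spin-dependent mass tensor in (7.5). In the absence of a velocity scale it fixes the entire coupling at first order in derivatives. The freedom to add terms linear in $d\tau$ underlies the ambiguity of the energy current discussed in [12], and (8.2) lists all such terms of order one for a free field.

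Our results concern covariance and the structure of the constraints. A background with twist has no surfaces of simultaneity, and we make no claim about its Cauchy problem. The operator construction of Section 6 uses a bound on the twist, whereas the actions (4.7) and (7.4) do not.

It would be interesting to classify the couplings of order two, which include the curvature, and to use (7.4) to compute the spin dependence of thermal transport coefficients.
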